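\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ie}{\mathcal{I}_\eps}
\newcommand{\Ae}{\mathcal{A}_\eps}
\newcommand{\He}{\mathcal{H}_\eps}
\newcommand{\Pe}{\mathcal{P}_\eps}
\newcommand{\Aeff}{A_{\mathrm{eff}}}
\newcommand{\Nin}{\mathcal{N}^{\mathrm{in}}}
\newcommand{\vb}{v_{\mathrm{b}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
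\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Sound-Soft Limit\\ of Finite Bubbly Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari, Du, Fu, Jing and Melcher proved that a finite bubbly crystal of period $\eps$ and contrast $\eps^2$, driven at a nonresonant frequency near the top of its first Bloch band, scatters like a sound-soft obstacle up to an error $O(\eps)$. We give a short proof of their theorem, with all of its rates, on Lipschitz domains in two and three dimensions. In each cell we subtract from the field a constant multiple of the first Dirichlet eigenfunction of the cell. Green's formula shows that these constants act on the remainder through their differences across cell faces. Two test functions then give an a priori estimate, and two more identify the effective Dirichlet operator. No capacitance matrix of the array, boundary-layer decay, or resolvent approximation is needed. The argument also improves the interior $L^2$ bound from $O(\eps^{1/2})$ to $o(\eps^{1/2})$.
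\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its diameter. When bubbles are arranged periodically, this resonance spreads into a low-lying Bloch band with a gap above it \cite{AFLYZ}. At the top of the band the pressure changes sign from each cell to the next, and its slowly varying amplitude obeys a second-order effective equation \cite{ALZ}.

Ammari, Du, Fu, Jing and Melcher \cite{ADFJM} determined how a finite piece of such a crystal scatters sound. The bubbles have period $\eps$ and density contrast $\eps^2$, and they fill a bounded Lipschitz domain $\Omega$. The frequency lies within $O(\eps^2)$ of the band edge. The main theorem of \cite{ADFJM} says that $\Omega$ then acts as a sound-soft obstacle, provided that the rescaled detuning is not an eigenvalue of an effective Dirichlet operator $L_D$. The error is $O(\eps)$ in the exterior $L^2$ norm and in the far field, and $O(\eps^{1/2})$ in the interior $L^2$ norm and the exterior $H^1$ norm.

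The proof in \cite{ADFJM} lifts the bubble averages by the static potentials of the whole array. This lift is nonlocal and does not solve the equation at the band edge, and most of the work goes into these two points. It requires the exponential localization of the difference between two capacitance matrices, a discrete Hardy inequality, and a norm-resolvent estimate based on endpoint Besov regularity. It also requires an expansion of the first band to second order, uniformly in the quasi-momentum.

In this paper, we use a lift that is local and exact. By reflection symmetry, the Bloch wave $\Phi_\eps$ at the band edge vanishes on the faces of all cells. We may therefore multiply it by a different constant in each cell without leaving $H^1$. We write the discrepancy between the true field and the sound-soft field as
\[
 w=\psi\,\Phi_\eps+r,
\]
where $\psi$ is constant on cells and $r$ has mean zero on every bubble. By Green's formula, the scattering form applied to $\psi\Phi_\eps$ has only two terms. One is the detuning times $\psi$. The other pairs the differences of $\psi$ across the cell faces with the test function (Lemma~\ref{lem:identity}).

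The proof consists of four choices of test function. The function $r-\psi\Phi_\eps$ bounds the energy of $r$, and a sum of bumps on the faces bounds the discrete gradient of $\psi$. Both bounds are in terms of $\|\psi\|_{L^2}$ and a source of size $\eps^{1/2}$. Two oscillating test functions show that every limit of normalized amplitudes solves the eigenvalue equation for $L_D$. Away from the spectrum, $\|\psi\|_{L^2}$ can therefore be absorbed. No rate is needed in this last step, because the powers of $\eps$ in the theorem come from a trace inequality for $r$.

Several ingredients come from earlier work. The vanishing of the edge mode on the cell faces is due to Ammari, Lee and Zhang \cite[proof of Proposition~4.2]{ALZ}. From \cite{ADFJM} we keep the comparison with the sound-soft field at the same wavenumber, the zero-mean space with its Poincar\'e and trace inequalities, and the duality argument in the exterior. Our two cell lemmas also use ideas from \cite[Lemmas~3.7 and~3.8]{ADFJM}. Everything we need from these two papers is proved below. Reversing the sign of one component is a familiar device for saddle-point problems and in the method of $T$-coercivity \cite{BCZ}. Cell constants paired with face fluxes recall the mixed method of \cite{RT}, and face bumps are standard in finite element error estimation \cite{Verfurth}. The compactness of piecewise constant functions is borrowed from finite volume theory \cite{EGHL}; Ammari and Li \cite{AL} likewise derive a Dirichlet condition from the differences of a zero extension, for a dilute array. The limit is identified by Tartar's oscillating test functions \cite{MT}, in the Bloch-modulated form familiar from \cite{AP}. Our contribution is the cellwise splitting of the scattering problem and the stability proof that it permits.

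Section~\ref{sec:setup} states the theorem. Section~\ref{sec:prelim} treats the unit cell and the exterior problem. Section~\ref{sec:reform} contains the splitting and the a priori estimate, Section~\ref{sec:limit} identifies the limit of the amplitudes, and Section~\ref{sec:proof} completes the proof. Appendix~\ref{app:edge} recovers the second-order formula for the band edge, which the proof does not use.

\section{Problem setup and main result}\label{sec:setup}

\subsection{Problem setup}

Let $d\in\{2,3\}$ and $Y=(-\frac12,\frac12)^d$. The reference bubble $D\Subset Y$ is a connected Lipschitz domain that is invariant under each reflection $y_j\mapsto-y_j$. The sample $\Omega\subset\R^d$ is a bounded Lipschitz domain with connected exterior. Set
\[
 \Ie:=\{n\in\Z^d:\eps(n+Y)\Subset\Omega\},\qquad D_\eps:=\bigcup_{n\in\Ie}\eps(n+D).
\]
The density and bulk modulus are $\rho_{\rm b},\kappa_{\rm b}$ in $D_\eps$ and $\rho,\kappa$ elsewhere. We assume that $\rho_{\rm b}/\rho=\eps^2$ and that the speeds $v=\sqrt{\kappa/\rho}$ and $\vb=\sqrt{\kappa_{\rm b}/\rho_{\rm b}}$ are fixed. For a frequency $\omega_\eps>0$, put $k_\eps:=\omega_\eps/v$, $\lambda_\eps:=\omega_\eps^2/\vb^2$, and
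\begin{equation}\label{eq:coeff}
 a_\eps:=\eps^{-2}\one_{D_\eps}+\one_{\R^d\setminus D_\eps},\qquad
 \mu_\eps:=\one_{D_\eps}+\eps^2\frac{\vb^2}{v^2}\one_{\R^d\setminus D_\eps}.
\end{equation}
The incident wave is $u^{\rm in}_\eps(x)=e^{\mi k_\eps\theta\cdot x}$ with $\theta\in\mathbb S^{d-1}$. After multiplication by $\rho$, the acoustic transmission problem for the total field $u_\eps\in H^1_{\rm loc}(\R^d)$ reads
\begin{equation}\label{eq:main}
 \nabla\cdot a_\eps\nabla u_\eps+\eps^{-2}\lambda_\eps\mu_\eps u_\eps=0\quad\text{in }\R^d,\qquad
 u_\eps^{\rm s}:=u_\eps-u_\eps^{\rm in}\ \text{is outgoing}.
\end{equation}
Outside the bubbles this is the Helmholtz equation with wavenumber $k_\eps$, and \emph{outgoing} refers to the Sommerfeld radiation condition.

\subsection{The band edge and the effective operator}

Let $a$ and $\mu$ be the functions on $Y$ obtained by replacing $D_\eps$ with $D$ in \eqref{eq:coeff}. They still depend on $\eps$. Let $H^1_\alpha(Y)$ be the space of restrictions to $Y$ of functions $u\in H^1_{\rm loc}(\R^d)$ with $u(y+n)=e^{\mi\alpha\cdot n}u(y)$ for $n\in\Z^d$. In the variable $y=x/\eps$, the Bloch problem for the infinite crystal is
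\begin{equation}\label{eq:bloch}
 \int_Y a\nabla u\cdot\nabla\overline h=\lambda\int_Y\mu\,u\overline h\qquad\text{for all }h\in H^1_\alpha(Y),
\end{equation}
with $u\in H^1_\alpha(Y)$ and $\lambda=\omega^2/\vb^2$. Its eigenvalues are $\lambda_1^\alpha\le\lambda_2^\alpha\le\cdots$, and the upper edge of the first band is
\[
 \omega_{*,\eps}:=\vb\max_\alpha\sqrt{\lambda_1^\alpha}.
\]
Let $M=(\pi,\dots,\pi)$, so that $H^1_M(Y)$ consists of antiperiodic functions. Define
\begin{equation}\label{eq:symbol}
 \widehat C^\alpha:=\frac1{|D|}\min\Big\{\int_Y|\nabla u|^2:\ u\in H^1_\alpha(Y),\ u=1\text{ on }D\Big\},\qquad
 \Aeff:=-\frac12\nabla^2_\alpha\widehat C^M .
\end{equation}
Lemma~\ref{lem:hessian} shows that $\Aeff$ exists and is positive definite. Let $L_D:=-\nabla\cdot\Aeff\nabla$ be the corresponding operator in $L^2(\Omega)$ with Dirichlet boundary conditions. Finally, put $\omega_0:=\vb(\widehat C^M)^{1/2}$ and $k_0:=\omega_0/v$.

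\subsection{Main result}

For $k>0$, let $\widehat u^k$ be the sound-soft total field:
\[
 (\Delta+k^2)\widehat u^k=0\ \text{ in }\R^d\setminus\overline\Omega,\qquad
 \widehat u^k=0\ \text{ on }\partial\Omega,\qquad
 \widehat u^k-e^{\mi k\theta\cdot x}\ \text{is outgoing}.
\]
We extend it by zero to $\Omega$. Write $\widehat u_0:=\widehat u^{k_0}$, $u^{\rm in}:=e^{\mi k_0\theta\cdot x}$, $\widehat u_0^{\rm s}:=\widehat u_0-u^{\rm in}$, and
\[
 \Nin:=\|u^{\rm in}\|_{H^1(\partial\Omega)}+\|\partial_\nu u^{\rm in}\|_{L^2(\partial\Omega)} .
\]
A superscript $\infty$ denotes the far-field pattern, and $B_R$ is the ball of radius $R$ about the origin.

\begin{theorem}\label{thm:main}
Let $\tau\in\R$, and suppose that
\begin{equation}\label{eq:tuning}
 \omega_\eps=\omega_{*,\eps}-\tau\eps^2+O(\eps^4),\qquad
 \sigma:=\frac{2\omega_0\tau}{\vb^2}\notin\spec(L_D).
\end{equation}
Let $\overline\Omega\subset B_R$, let $K\subset\R^d\setminus\overline\Omega$ be compact, and let $m\in\mathbb N$. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$, problem \eqref{eq:main} has a unique solution and
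\begin{align}
 \|u_\eps\|_{L^2(\Omega)}+\|u_\eps-\widehat u_0\|_{H^1(B_R\setminus\overline\Omega)}&\le C\eps^{1/2}\Nin,\label{eq:rate1}\\
 \|u_\eps-\widehat u_0\|_{L^2(B_R\setminus\overline\Omega)}&\le C\eps\,\Nin,\label{eq:rate2}\\
 \|u_\eps-\widehat u_0\|_{H^1(K)}&\le C_K\,\eps\,\Nin,\label{eq:rate3}\\
 \|u_\eps^{\mathrm s,\infty}-\widehat u_0^{\mathrm s,\infty}\|_{C^m(\mathbb S^{d-1})}&\le C_m\,\eps\,\Nin.\label{eq:rate4}
\end{align}
The constants depend only on $D,\Omega,R,v,\vb$ and on their subscripts. The threshold $\eps_0$ depends only on $D,\Omega,R,v,\vb$, $|\tau|$, $\dist(\sigma,\spec(L_D))$, and the constant in the $O(\eps^4)$ term. In addition, $\|u_\eps\|_{L^2(\Omega)}=o(\eps^{1/2})$ as $\eps\to0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{ADFJM}, where the smallness of $\eps$ is implicit in the statement and is used in the proof. The last assertion, and the fact that the constants do not depend on $\tau$, are by-products of our argument.
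\end{remark}

Throughout, $\eps$ is small, and $C$ depends only on $D,\Omega,R,v,\vb$ unless stated otherwise. We write $(-1)^n:=(-1)^{n_1+\dots+n_d}$ for $n\in\Z^d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Dirichlet mode of the cell}

Let $V$ minimize $\int_Y|\nabla u|^2$ among the functions $u\in H^1_0(Y)$ equal to $1$ on $D$, and put $c_0:=|D|^{-1}\int_Y|\nabla V|^2$. The function $V$ is nonnegative, harmonic in $Y\setminus\overline D$, and even in each variable. Let $\lambda_*$ be the lowest eigenvalue of \eqref{eq:bloch} when $H^1_\alpha(Y)$ is replaced by $H^1_0(Y)$.

Symmetry enters through the following observation. Suppose that $f\in H^1_0(Y)$ is even in each variable and satisfies $\Delta f+cf=0$ near $\partial Y$ for a constant $c$. Its antiperiodic extension coincides with its extension by odd reflections. Hence the extension solves the same equation, and is smooth, in a full neighborhood of $\partial Y$. Writing $F_j:=\partial Y\cap\{y_j=\frac12\}$, we have by evenness
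\begin{equation}\label{eq:faces}
 \int_{\partial Y}\partial_\nu f\,h=\sum_{j=1}^d\int_{F_j}\partial_jf\,\big(h+h(\cdot-e_j)\big),\qquad h\in H^1(Y).
\end{equation}

\begin{lemma}\label{lem:cell}
For small $\eps$, the eigenvalue $\lambda_*$ has a unique eigenfunction $\phi$ with $\fint_D\phi=1$. It is real and even in each variable. Moreover, $\omega_{*,\eps}^2=\vb^2\lambda_*$ and
\begin{equation}\label{eq:cellconv}
 |\lambda_*-c_0|+\|\phi-V\|_{H^1(Y)}+\|\nabla\phi-\nabla V\|_{L^2(\partial Y)}\le C\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The band edge.} The trial function $V$ gives $\lambda_*\le c_0$. The Poincar\'e inequalities on $D$ and on $Y$ give
\begin{equation}\label{eq:cellP}
 \int_Y\mu|h|^2\le C\eps^2\int_Ya|\nabla h|^2\qquad\text{if }h\in H^1(Y)\text{ and }\int_Dh=0 .
\end{equation}
So for small $\eps$ no eigenfunction of $\lambda_*$ has mean zero on $D$. Hence $\phi$ exists and is unique, and uniqueness makes it real and even.

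Since $H^1_0(Y)\subset H^1_\alpha(Y)$, we have $\lambda_1^\alpha\le\lambda_*$ for all $\alpha$. The boundary term \eqref{eq:faces} with $f=\phi$ vanishes for antiperiodic $h$, so $\lambda_*$ is an eigenvalue of \eqref{eq:bloch} at $\alpha=M$. By \eqref{eq:cellP} and the min-max principle, $\lambda_2^M\ge(C\eps^2)^{-1}>c_0$. Therefore $\lambda_*=\lambda_1^M=\max_\alpha\lambda_1^\alpha$.

\textit{Step 2. The estimates.} Applying \eqref{eq:cellP} to $\phi-1$, we get
\[
 \int_Ya|\nabla\phi|^2=\lambda_*\int_Y\mu\phi^2\le C+C\eps^2\int_Ya|\nabla\phi|^2,
\]
so $\|\phi\|_{H^1(Y)}\le C$. Let $E:H^1(D)\to H^1_0(Y)$ be a bounded real extension operator, and put $h:=E(\phi|_D-1)$. The Poincar\'e inequality on $D$ and the equation for $\phi$, tested with $h$, give
\[
 \|h\|_{H^1(Y)}^2\le C\int_D|\nabla\phi|^2
 =C\eps^2\Big(\lambda_*\int_Y\mu\phi h-\int_{Y\setminus D}\nabla\phi\cdot\nabla h\Big)\le C\eps^2\|h\|_{H^1(Y)} .
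\]
The function $z:=\phi-V-h\in H^1_0(Y)$ vanishes on $D$. Thus $\int_Y\nabla V\cdot\nabla z=0$, and
\[
 \int_Y|\nabla z|^2=\lambda_*\int_{Y\setminus D}\mu\phi z-\int_Y\nabla h\cdot\nabla z\le C\eps^2\|\nabla z\|_{L^2(Y)} .
\]
This proves $\|\phi-V\|_{H^1(Y)}\le C\eps^2$. Testing the equation for $\phi$ with $V$ gives
\begin{equation}\label{eq:testV}
 \int_Y\nabla\phi\cdot\nabla V=\lambda_*\Big(|D|+\eps^2\frac{\vb^2}{v^2}\int_{Y\setminus D}\phi V\Big),
\end{equation}
whence $\lambda_*=c_0+O(\eps^2)$. Finally, $\Delta(\phi-V)=-\eps^2(\vb/v)^2\lambda_*\phi$ in a fixed full neighborhood of $\partial Y$. The interior $H^2$ estimate and the trace theorem bound the last term of \eqref{eq:cellconv}.
\end{proof}

\subsection{The effective matrix}

For $h\in H^1(Y)$, define the face functionals
\[
 \ell_j^\eps(h):=-\int_{F_j}\partial_j\phi\;h,\qquad \ell_j(h):=-\int_{F_j}\partial_jV\,h .
\]
By \eqref{eq:cellconv}, $\ell_j^\eps=\ell_j+O(\eps^2)$ in the dual of $H^1(Y)$. By the strong maximum principle and Hopf's lemma, $-\partial_jV>0$ in the relative interior of $F_j$. We can therefore fix real bumps $\eta_j\in C_c^\infty(\R^d)$ with
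\begin{equation}\label{eq:bump}
 \supp\eta_j\subset\big\{|y-e_j/2|<\tfrac12\dist(D,\partial Y)\big\},\qquad \ell_j(\eta_j)=1 .
\end{equation}
The support of $\eta_j$ meets no bubble $n+D$ and no face of the lattice other than $F_j$.

Let $X:=\{h\in H^1_M(Y):h=0\text{ on }D\}$, a Hilbert space with norm $\|\nabla h\|_{L^2(Y)}$. Define real correctors $\chi_j\in X$ by
\begin{equation}\label{eq:corrector}
 \int_Y\nabla\chi_j\cdot\nabla h=\ell_j(h)\qquad\text{for all }h\in X .
\end{equation}

\begin{lemma}\label{lem:hessian}
We have $\widehat C^M=c_0$. The function $\alpha\mapsto\widehat C^\alpha$ is smooth near $M$, the matrix $\Aeff$ is positive definite, and
\begin{equation}\label{eq:Aeff}
 |D|\,(\Aeff)_{ij}=\int_Y\nabla\chi_i\cdot\nabla\chi_j=\ell_i(\chi_j).
\end{equation}
\end{lemma}

\begin{proof}
The competitors in \eqref{eq:symbol} at $\alpha=M+\beta$ are the functions $V+z$ with $z=e^{\mi\beta\cdot y}h$ and $h\in X$. On $F_j$ we have $z(\cdot-e_j)=-e^{-\mi\beta_j}z$. So Green's formula and \eqref{eq:faces} give
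\[
 \int_Y\nabla V\cdot\nabla z=-\Lambda_\beta(h),\qquad
 \Lambda_\beta(h):=\sum_j(1-e^{-\mi\beta_j})\,\ell_j(e^{\mi\beta\cdot y}h).
\]
With $Q_\beta(h):=\int_Y|\nabla h+\mi\beta h|^2$, it follows that
\[
 |D|\big(c_0-\widehat C^{M+\beta}\big)=\max_{h\in X}\big(2\re\Lambda_\beta(h)-Q_\beta(h)\big)
 =\sup_{0\ne h\in X}\frac{|\Lambda_\beta(h)|^2}{Q_\beta(h)} .
\]
The form $Q_\beta$ is coercive on $X$ for small $\beta$, and both $Q_\beta$ and $\Lambda_\beta$ are smooth in $\beta$. Hence the maximizer and the maximum are smooth in $\beta$. Since $\Lambda_\beta=\mi\sum_j\beta_j\ell_j+O(|\beta|^2)$ and $Q_\beta=(1+O(|\beta|))Q_0$, the right-hand side equals
\[
 \int_Y\Big|\sum_j\beta_j\nabla\chi_j\Big|^2+O(|\beta|^3).
\]
This proves $\widehat C^M=c_0$ and \eqref{eq:Aeff}. The functions $h_j:=(\eta_j-\eta_j(\cdot+e_j))|_Y$ belong to $X$ and satisfy $\ell_i(h_j)=\delta_{ij}$. So the $\chi_j$ are linearly independent, and their Gram matrix is positive definite.
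\end{proof}

\subsection{The exterior problem}

Let $G:=B_R\setminus\overline\Omega$ and $W:=\{z\in H^1(G):z=0\text{ on }\partial\Omega\}$. On $\partial\Omega$, the normal $\nu$ points out of $\Omega$. Let $T_k:H^{1/2}(\partial B_R)\to H^{-1/2}(\partial B_R)$ be the outgoing Dirichlet-to-Neumann map, and set
\[
 \mathcal B_k(u,z):=\int_G\big(\nabla u\cdot\nabla\overline z-k^2u\overline z\big)-\langle T_ku,z\rangle_{\partial B_R},\qquad
 \mathcal F_k(z):=\big\langle(\partial_\nu-T_k)e^{\mi k\theta\cdot x},z\big\rangle_{\partial B_R}.
\]
We use three classical facts, none of which involves the crystal.
\begin{itemize}
\item[(F1)] $\re\langle T_kf,f\rangle_{\partial B_R}\le0$ for all $f\in H^{1/2}(\partial B_R)$; see \cite[Lemma~2.1]{CM}.
\item[(F2)] For $k>0$, the form $\mathcal B_k$ defines an isomorphism $W\to W^*$. This is the well-posedness of the exterior Dirichlet problem; see \cite[Chapter~9]{McLean}.
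\item[(F3)] If $u\in H^1_0(G)$ and $\Delta u\in L^2(G)$, then $\|\partial_\nu u\|_{L^2(\partial G)}\le C(\|u\|_{H^1(G)}+\|\Delta u\|_{L^2(G)})$. This is Ne\v cas's theorem for Lipschitz domains; see \cite[Theorem~4.24]{McLean}.
\end{itemize}
Enlarging $R$ only strengthens Theorem~\ref{thm:main}, so we assume that $k_0^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $B_R$. For $k$ near $k_0$ we then have $T_k=(\frac12+\mathcal K_k^*)\mathcal S_k^{-1}$, in terms of the single-layer and Neumann--Poincar\'e operators of $\partial B_R$. In particular, $T_k$ depends smoothly on $k$. We fix a cutoff $\xi\in C_c^\infty(B_R)$ that equals $1$ near $\overline\Omega$.

\begin{lemma}\label{lem:ext}
The following hold for $k$ in a neighborhood of $k_0$.
\begin{itemize}
\item[(a)] We have $\|\widehat u^k-\widehat u_0\|_{H^1(G)}\le C|k-k_0|$ and $\|\partial_\nu\widehat u^k\|_{L^2(\partial\Omega)}\le C$, and
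\begin{equation}\label{eq:softgreen}
 \mathcal B_k(\widehat u^k,z)=\mathcal F_k(z)-\int_{\partial\Omega}\partial_\nu\widehat u^k\,\overline z\qquad\text{for all }z\in H^1(G).
\end{equation}
\item[(b)] If $w\in H^1(G)$ and $\mathcal B_k(w,z)=0$ for all $z\in W$, then $\|w\|_{L^2(G)}\le C\|w\|_{L^2(\partial\Omega)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By a Neumann series, the inverse of the isomorphism in (F2) is bounded and Lipschitz in $k$ near $k_0$. The field $\widehat u^k\in W$ solves $\mathcal B_k(\widehat u^k,\cdot)=\mathcal F_k$ on $W$, which gives the first estimate in (a). The second is (F3) applied to $\xi\widehat u^k$, and \eqref{eq:softgreen} is Green's formula.

For (b), let $z\in W$ solve the adjoint problem $\mathcal B_k(f,z)=\int_Gf\overline w$ for all $f\in W$. Then $-(\Delta+k^2)z=w$ in $G$ and $\|z\|_{H^1(G)}\le C\|w\|_{L^2(G)}$. By (F3) applied to $\xi z$, also $\|\partial_\nu z\|_{L^2(\partial\Omega)}\le C\|w\|_{L^2(G)}$. Green's formula gives
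\[
 0=\mathcal B_k(w,z)=\int_G|w|^2-\int_{\partial\Omega}w\,\partial_\nu\overline z ,
\]
and (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Reformulation of the scattering problem}\label{sec:reform}

We measure the detuning from the exact band edge by
\begin{equation}\label{eq:detuning}
 \sigma_\eps:=\frac{\lambda_*-\lambda_\eps}{\eps^2}=\frac{\omega_{*,\eps}^2-\omega_\eps^2}{\vb^2\eps^2}.
\end{equation}
In this section we assume only that $\eps|\sigma_\eps|\le1$. By Lemmas~\ref{lem:cell} and~\ref{lem:hessian}, this implies $|k_\eps-k_0|\le C\eps$, so Lemma~\ref{lem:ext} applies at $k=k_\eps$. On $H^1(B_R)$, define
\[
 \Ae(u,z):=\int_{B_R}\big(a_\eps\nabla u\cdot\nabla\overline z-\eps^{-2}\lambda_\eps\mu_\eps u\overline z\big)-\langle T_{k_\eps}u,z\rangle_{\partial B_R}.
\]
Problem \eqref{eq:main} is equivalent to $\Ae(u_\eps,\cdot)=\mathcal F_{k_\eps}$ on $H^1(B_R)$. Subtracting \eqref{eq:softgreen}, we see that the discrepancy $w=u_\eps-\widehat u^{k_\eps}$ satisfies
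\begin{equation}\label{eq:disc}
 \Ae(w,z)=\int_{\partial\Omega}g\,\overline z\qquad\text{for all }z\in H^1(B_R),
\end{equation}
with $g=\partial_\nu\widehat u^{k_\eps}$.

\subsection{The cellwise splitting}

Extend $\phi$ antiperiodically and put $\Phi_\eps(x):=\phi(x/\eps)$. Let $\Pe$ be the space of functions on $\R^d$ that are constant on each cell $\eps(n+Y)$ and vanish on the cells with $n\notin\Ie$. For $\psi\in\Pe$, set
\[
 \partial_j^\eps\psi:=\frac{\psi(\cdot+\eps e_j)-\psi}{\eps},\qquad
 \nabla^\eps\psi:=(\partial_1^\eps\psi,\dots,\partial_d^\eps\psi).
\]
A norm without a subscript is that of $L^2(\R^d)$. Because $\phi\in H^1_0(Y)$, the product $\psi\Phi_\eps$ belongs to $H^1_0(\Omega)$ and vanishes on every cell face. For $\psi,\psi'\in\Pe$, we have
\begin{equation}\label{eq:mass}
 \|\psi\Phi_\eps\|\le C\|\psi\|,\qquad
 \int\mu_\eps\psi\psi'\Phi_\eps^2=\mathfrak m_\eps\int\psi\psi',\qquad
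 \mathfrak m_\eps:=\int_Y\mu\phi^2=|D|+O(\eps^2).
\end{equation}
Next, let
\[
 \He:=\Big\{r\in H^1(B_R):\int_{\eps(n+D)}r=0\text{ for all }n\in\Ie\Big\},\qquad
 \|r\|_\eps^2:=\int_{B_R}a_\eps|\nabla r|^2 .
\]
The mean of $\Phi_\eps$ over $\eps(n+D)$ is $(-1)^n$. Hence every $w\in H^1(B_R)$ splits uniquely as
\begin{equation}\label{eq:split}
 w=\psi\Phi_\eps+r,\qquad \psi\in\Pe,\quad r\in\He .
\end{equation}
We call $\psi$ the amplitude of $w$, and we put
\[
 N_\eps(w):=\|\psi\|+\|\nabla^\eps\psi\|+\|r\|_\eps .
\]

The first lemma says that the remainder is small in $\Omega$ and on its boundary.

\begin{lemma}\label{lem:poincare}
For every $r\in\He$,
\[
 \|r\|_{L^2(\Omega)}\le C\eps\|r\|_\eps,\qquad
 \int_\Omega\mu_\eps|r|^2\le C\eps^4\|r\|_\eps^2,\qquad
 \|r\|_{L^2(\partial\Omega)}\le C\eps^{1/2}\|r\|_\eps .
\]
\end{lemma}

\begin{proof}
By the uniform interior cone condition, there is $L=L(\Omega)\ge\sqrt d$ such that, for small $\eps$, the balls $\eps(n+B_L)$ with $n\in\Ie$ cover $\Omega$. These balls lie in $B_R$ and have bounded overlap. We have $\|h\|_{L^2(B_L)}\le C\|\nabla h\|_{L^2(B_L)}$ whenever $\int_Dh=0$. Rescaling and summing gives the first estimate. The Poincar\'e inequality on each bubble gives $\int_{D_\eps}|r|^2\le C\eps^2\int_{D_\eps}|\nabla r|^2\le C\eps^4\|r\|_\eps^2$, and the second estimate follows. The third follows from the first and the trace inequality
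\[
 \|r\|^2_{L^2(\partial\Omega)}\le C\big(\eps\|\nabla r\|^2_{L^2(\Omega)}+\eps^{-1}\|r\|^2_{L^2(\Omega)}\big),
\]
which holds on every bounded Lipschitz domain \cite[Theorem~1.5.1.10]{Grisvard}.
\end{proof}

The second lemma is the identity on which the proof rests. For $z\in H^1(B_R)$ and a cell contained in $B_R$, write
\[
 z_n(y):=(-1)^nz(\eps(n+y)),\qquad y\in Y .
\]

\begin{lemma}\label{lem:identity}
For all $\psi\in\Pe$ and $z\in H^1(B_R)$,
\begin{equation}\label{eq:identity}
 \Ae(\psi\Phi_\eps,z)=\overline{\Ae(z,\psi\Phi_\eps)}
 =\sigma_\eps\int_\Omega\mu_\eps\psi\Phi_\eps\overline z
 +\eps^{d-1}\sum_{j=1}^d\sum_{n}\partial_j^\eps\psi(\eps n)\,\overline{\ell_j^\eps(z_n)} .
\end{equation}
The inner sum runs over those $n\in\Z^d$ for which $n$ or $n+e_j$ belongs to $\Ie$.
\end{lemma}

\begin{proof}
The first equality holds because $\psi\Phi_\eps$ vanishes on $\partial B_R$. On $F_j$ we have $z_n(\cdot-e_j)=-z_{n-e_j}$. For $n\in\Ie$, Green's formula for $\phi$ and \eqref{eq:faces} therefore give
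\begin{align*}
 \int_{\eps(n+Y)}\big(a_\eps\nabla\Phi_\eps\cdot\nabla\overline z-\eps^{-2}\lambda_*\mu_\eps\Phi_\eps\overline z\big)
 &=\eps^{d-2}\int_{\partial Y}\partial_\nu\phi\;\overline{z_n}\\
 &=\eps^{d-2}\sum_j\Big(\overline{\ell_j^\eps(z_{n-e_j})}-\overline{\ell_j^\eps(z_n)}\Big).
\end{align*}
Multiply by $\psi(\eps n)$, sum by parts in $n$, and use $\eps^{-2}\lambda_\eps=\eps^{-2}\lambda_*-\sigma_\eps$.
\end{proof}

The faces on the boundary of the array enter \eqref{eq:identity} in the same way as the interior ones. This is why no boundary-layer analysis will be needed.

\subsection{An a priori estimate}

\begin{proposition}\label{prop:apriori}
Let $g\in L^2(\partial\Omega)$, and let $w=\psi\Phi_\eps+r$ satisfy \eqref{eq:disc}. Then
\begin{gather}
 \|w\|_{L^2(G)}\le C\eps^{1/2}\|r\|_\eps,\label{eq:extL2}\\
 N_\eps(w)\le C(1+|\sigma_\eps|)\|\psi\|+C\eps^{1/2}\|g\|_{L^2(\partial\Omega)}.\label{eq:apriori}
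\end{gather}
\end{proposition}

\begin{proof}
Test functions that vanish in $\Omega$ show that $\mathcal B_{k_\eps}(w,\cdot)=0$ on $W$. Since $w=r$ in $G$, estimate \eqref{eq:extL2} follows from Lemma~\ref{lem:ext}(b) and Lemma~\ref{lem:poincare}. In particular, $\|r\|_{H^1(B_R)}\le C\|r\|_\eps$.

\textit{Step 1. The remainder.} Let $p:=\psi\Phi_\eps$ and take $z=r-p$ in \eqref{eq:disc}. By Lemma~\ref{lem:identity}, the cross term $\Ae(p,r)-\Ae(r,p)$ is purely imaginary. Since $p$ vanishes on the faces, the same lemma gives $\Ae(p,p)=\sigma_\eps\mathfrak m_\eps\|\psi\|^2$. Hence
\[
 \re\Ae(r,r)=\sigma_\eps\mathfrak m_\eps\|\psi\|^2+\re\int_{\partial\Omega}g\overline r
 \le C|\sigma_\eps|\|\psi\|^2+C\eps^{1/2}\|g\|_{L^2(\partial\Omega)}\|r\|_\eps .
\]
On the other hand, (F1), Lemma~\ref{lem:poincare} and \eqref{eq:extL2} give
\[
 \re\Ae(r,r)\ge\|r\|_\eps^2-\eps^{-2}\lambda_\eps\int_\Omega\mu_\eps|r|^2-k_\eps^2\int_G|r|^2\ge(1-C\eps)\|r\|_\eps^2 .
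\]
Therefore
\begin{equation}\label{eq:rbound}
 \|r\|_\eps\le C|\sigma_\eps|^{1/2}\|\psi\|+C\eps^{1/2}\|g\|_{L^2(\partial\Omega)} .
\end{equation}

\textit{Step 2. The differences of the amplitude.} Fix $j$ and take
\[
 z(x):=\eps\sum_{n\in\Z^d}(-1)^n\,\partial_j^\eps\psi(\eps n)\,\eta_j(x/\eps-n).
\]
By \eqref{eq:bump}, the summands have disjoint supports, which are compact in $B_R$ and avoid the bubbles. So $z\in\He$ and $\|z\|_\eps\le\|z\|_{H^1(B_R)}\le C\|\partial_j^\eps\psi\|$. Moreover, $z_n=\eps\,\partial_j^\eps\psi(\eps n)\eta_j$ on $F_j$, and $z_n=0$ on $F_i$ for $i\ne j$. Thus \eqref{eq:disc} and \eqref{eq:identity} give
\begin{align*}
 \ell_j^\eps(\eta_j)\|\partial_j^\eps\psi\|^2
 &=\int_{\partial\Omega}g\overline z-\int_{B_R}\big(\nabla r\cdot\nabla\overline z-k_\eps^2r\overline z\big)
   -\sigma_\eps\eps^2\frac{\vb^2}{v^2}\int_\Omega\psi\Phi_\eps\overline z\\
 &\le C\big(\eps^{1/2}\|g\|_{L^2(\partial\Omega)}+\|r\|_\eps+\|\psi\|\big)\|\partial_j^\eps\psi\| .
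\end{align*}
Since $\ell_j^\eps(\eta_j)=1+O(\eps^2)$, this and \eqref{eq:rbound} prove \eqref{eq:apriori}.
\end{proof}

\section{Limits of the amplitudes}\label{sec:limit}

It remains to remove $\|\psi\|$ from the right-hand side of \eqref{eq:apriori}. This is where $L_D$ appears. We use only the equation inside the sample,
\begin{equation}\label{eq:interior}
 \Ae(w,z)=0\qquad\text{for all }z\in H^1_0(\Omega),
\end{equation}
which every solution of \eqref{eq:disc} satisfies.

\begin{proposition}\label{prop:limit}
Consider a sequence $\eps\to0$ along which $\sigma_\eps\to s\in\R$. Let $w_\eps=\psi_\eps\Phi_\eps+r_\eps$ satisfy \eqref{eq:interior} and $N_\eps(w_\eps)\le1$. Then a subsequence of $\psi_\eps$ converges in $L^2(\R^d)$ to a function $\psi\in H^1_0(\Omega)$ with $L_D\psi=s\psi$.
\end{proposition}

\begin{proof}
We write $r=r_\eps$ and pass to subsequences without relabeling.

\textit{Step 1. Compactness.} Since $\psi_\eps$ is constant on cells, $|\psi_\eps(\cdot+te_j)-\psi_\eps|\le\eps|\partial_j^\eps\psi_\eps|$ almost everywhere for $0\le t\le\eps$. Dividing a general translation into such steps, we obtain
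\[
 \|\psi_\eps(\cdot+te_j)-\psi_\eps\|\le(|t|+\eps)\|\partial_j^\eps\psi_\eps\|\le|t|+\eps,\qquad t\in\R .
\]
As $\eps\to0$, the Kolmogorov--Riesz theorem gives a subsequence with $\psi_\eps\to\psi$ in $L^2(\R^d)$. The bounded sequence $\partial_j^\eps\psi_\eps$ converges to $\partial_j\psi$ in distributions, hence weakly in $L^2(\R^d)$. So $\psi$ belongs to $H^1(\R^d)$ and vanishes outside $\Omega$. Since $\Omega$ is Lipschitz, $\psi\in H^1_0(\Omega)$.

\textit{Step 2. Folding the remainder onto one cell.} Fix a real $\zeta\in C_c^\infty(\Omega)$. In the rest of the proof, constants may depend on $\zeta$, and $\eps$ is so small that all cells within distance $2\eps$ of $\supp\zeta$ are indexed by $\Ie$. Each $r_n$ with $n\in\Ie$ has mean zero on $D$, and $\Ie$ has at most $C\eps^{-d}$ elements. The Poincar\'e and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:foldbound}
 \eps^{d-1}\sum_{n\in\Ie}\big(\|r_n\|_{H^1(Y)}+\eps^{-1}\|r_n\|_{H^1(D)}\big)
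 \le C\Big(\eps^{d-2}\sum_{n\in\Ie}\int_Ya|\nabla r_n|^2\Big)^{1/2}\le C\|r\|_\eps\le C .
\end{equation}
Uniformly in $n$, we also have
\begin{equation}\label{eq:freeze}
 \partial_j\zeta(\eps(n+\cdot))=\partial_j^\eps\zeta(\eps n)+O(\eps)\qquad\text{in }C^1(\overline Y).
\end{equation}
Define $H_j^\eps:=\eps^{d-1}\sum_{n\in\Z^d}(r\,\partial_j\zeta)_n$. Shifting the index $n$ shows that $H_j^\eps\in H^1_M(Y)$. By \eqref{eq:foldbound} and \eqref{eq:freeze},
\begin{equation}\label{eq:fold}
 H_j^\eps=\eps^{d-1}\sum_{n\in\Ie}\partial_j^\eps\zeta(\eps n)\,r_n+O(\eps)\qquad\text{in }H^1(Y).
\end{equation}
By \eqref{eq:foldbound} again, $H_j^\eps$ is bounded in $H^1(Y)$ and tends to zero in $H^1(D)$. Along a further subsequence, it converges weakly in $H^1(Y)$ to some $H_j\in X$.

\textit{Step 3. Testing with the edge mode.} Let $\zeta_\eps\in\Pe$ take the value $\zeta(\eps n)$ on $\eps(n+Y)$, and take $z=\zeta_\eps\Phi_\eps$ in \eqref{eq:interior}. Since $w_\eps=r$ on the faces, \eqref{eq:identity} and \eqref{eq:mass} give
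\[
 0=\sigma_\eps\mathfrak m_\eps\int\psi_\eps\zeta_\eps+\sigma_\eps\int_\Omega\mu_\eps\zeta_\eps\Phi_\eps r
 +\eps^{d-1}\sum_{j}\sum_{n\in\Ie}\partial_j^\eps\zeta(\eps n)\,\ell_j^\eps(r_n).
\]
The middle term is $O(\eps^2)$ by Lemma~\ref{lem:poincare}. The last term is $\sum_j\ell_j(H_j^\eps)+O(\eps)$ by \eqref{eq:fold}. In the limit,
\begin{equation}\label{eq:balance}
 s|D|\int_\Omega\psi\zeta+\sum_j\ell_j(H_j)=0 .
\end{equation}

\textit{Step 4. Testing with the correctors.} Fix $j$, extend $\chi_j$ antiperiodically, and take $z=\eps\,\partial_j\zeta\;\chi_j(\cdot/\eps)$ in \eqref{eq:interior}. This function vanishes on the bubbles. The functions $\chi_j(\cdot/\eps)$, $(\nabla\chi_j)(\cdot/\eps)$, $\nabla r$ and $\eps^{-1}r$ are bounded in $L^2(\Omega)$. By the product rule and a change of variables in each cell,
\[
 \Ae(r,z)=\int_\Omega\nabla(r\,\partial_j\zeta)\cdot(\nabla\chi_j)(x/\eps)\,dx+O(\eps)
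 =\int_Y\nabla H_j^\eps\cdot\nabla\chi_j+O(\eps).
\]
This tends to $\ell_j(H_j)$ by \eqref{eq:corrector}, because $H_j\in X$. Next, \eqref{eq:freeze} gives $\ell_i^\eps(z_n)=\eps\,\partial_j^\eps\zeta(\eps n)\,\ell_i(\chi_j)+O(\eps^2)$. So \eqref{eq:identity}, Step~1 and \eqref{eq:Aeff} yield
\[
 \Ae(\psi_\eps\Phi_\eps,z)=\sum_i\ell_i(\chi_j)\int\partial_i^\eps\psi_\eps\,\partial_j^\eps\zeta_\eps+O(\eps)
 \longrightarrow|D|\sum_i(\Aeff)_{ij}\int_\Omega\partial_i\psi\,\partial_j\zeta .
\]
By \eqref{eq:interior}, these two limits add up to zero. Summing over $j$ and using \eqref{eq:balance}, we obtain
\[
 \int_\Omega\Aeff\nabla\psi\cdot\nabla\zeta=s\int_\Omega\psi\zeta .
\]
The function $\psi$ was fixed before $\zeta$ was chosen, so $L_D\psi=s\psi$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $\Sigma\subset\R\setminus\spec(L_D)$ be compact and let $\gamma>0$. There is $\eps_1>0$, depending only on $D,\Omega,R,v,\vb,\Sigma$ and $\gamma$, with the following property. If $\eps<\eps_1$ and $\sigma_\eps\in\Sigma$, then every solution $w=\psi\Phi_\eps+r\in H^1(B_R)$ of \eqref{eq:interior} satisfies $\|\psi\|\le\gamma N_\eps(w)$.
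\end{corollary}

\begin{proof}
Otherwise there are sequences $\eps\to0$ and $\sigma_\eps\to s\in\Sigma$, and solutions $w_\eps$ with $N_\eps(w_\eps)=1$ and $\|\psi_\eps\|>\gamma$. By Proposition~\ref{prop:limit}, $s$ is an eigenvalue of $L_D$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Nin\ge|\partial\Omega|^{1/2}$, it suffices to prove the estimates without this factor.

\textit{Step 1. Stability.} Lemmas~\ref{lem:cell} and~\ref{lem:hessian} give $\omega_{*,\eps}=\omega_0+O(\eps^2)$. By \eqref{eq:tuning} and \eqref{eq:detuning}, $\sigma_\eps=\sigma+O(\eps^2)$. So for small $\eps$ we have $\eps|\sigma_\eps|\le1$, and $\sigma_\eps$ lies in the compact set
\[
 \Sigma:=\big\{s\in\R:\ |s|\le|\sigma|+1,\ \dist(s,\spec(L_D))\ge\tfrac12\dist(\sigma,\spec(L_D))\big\}.
\]
Apply Corollary~\ref{cor:small} with $\gamma^{-1}=2C(2+|\sigma|)$, where $C$ is the constant in \eqref{eq:apriori}. The first term on the right of \eqref{eq:apriori} is then absorbed, and every solution of \eqref{eq:disc} satisfies
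\begin{equation}\label{eq:stability}
 N_\eps(w)\le2C\eps^{1/2}\|g\|_{L^2(\partial\Omega)}\qquad\text{for }\eps<\eps_0 .
\end{equation}
Here $\eps_0$ and $C$ have the dependence stated in the theorem. The case $g=0$ gives uniqueness for \eqref{eq:main}. Existence follows from the Fredholm alternative, since $\Ae$ satisfies a G\aa rding inequality by (F1).

\textit{Step 2. Estimates in $B_R$.} Let $w=u_\eps-\widehat u^{k_\eps}=\psi\Phi_\eps+r$. By Lemma~\ref{lem:ext}(a) and \eqref{eq:stability}, $N_\eps(w)\le C\eps^{1/2}$. In $\Omega$ we have $u_\eps=w$, so \eqref{eq:mass} and Lemma~\ref{lem:poincare} give
\[
 \|u_\eps\|_{L^2(\Omega)}\le C\|\psi\|+C\eps\|r\|_\eps\le C\eps^{1/2}.
\]
Since $\gamma$ in Corollary~\ref{cor:small} is arbitrary, the middle expression is in fact $o(\eps^{1/2})$. In $G$ we have $w=r$. Together with \eqref{eq:extL2}, this gives
\[
 \|\nabla w\|_{L^2(G)}\le\|r\|_\eps\le C\eps^{1/2},\qquad \|w\|_{L^2(G)}\le C\eps .
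\]
By Lemma~\ref{lem:ext}(a), $\|\widehat u^{k_\eps}-\widehat u_0\|_{H^1(G)}\le C\eps$. This proves \eqref{eq:rate1} and \eqref{eq:rate2}.

\textit{Step 3. Estimates away from the sample.} Since $(\Delta+k_\eps^2)w=0$ in $G$, Caccioppoli's inequality shows that $w$ is $O(\eps)$ in $H^1$ on each compact subset of $G$. The same then holds for $u_\eps^{\rm s}-\widehat u_0^{\rm s}$, because $|k_\eps-k_0|\le C\eps$.

Let $\Gamma_k$ be the outgoing fundamental solution of $\Delta+k^2$. If $u$ is an outgoing solution in $\R^d\setminus\overline\Omega$ with wavenumber $k$, then $(\Delta+k^2)((1-\xi)u)=f[u]:=-2\nabla\xi\cdot\nabla u-u\Delta\xi$ in $\R^d$. Hence
\begin{equation}\label{eq:repr}
 (1-\xi)u=\Gamma_k*f[u],\qquad
 u^\infty(\hat x)=c_d\,k^{(d-3)/2}\int_{B_R}e^{-\mi k\hat x\cdot y}f[u](y)\,dy ,
\end{equation}
with a constant $c_d$ depending only on $d$. As $\supp\nabla\xi$ is compact in $G$, we have $\|f[u_\eps^{\rm s}]-f[\widehat u_0^{\rm s}]\|\le C\eps$ and $\|f[\widehat u_0^{\rm s}]\|\le C$. The two integral operators in \eqref{eq:repr} are bounded from $L^2(B_R)$ to $H^1(K)$ and to $C^m(\mathbb S^{d-1})$, respectively, and they are Lipschitz in $k$ near $k_0$. This proves \eqref{eq:rate4}, and it shows that $(1-\xi)(u_\eps^{\rm s}-\widehat u_0^{\rm s})$ is $O(\eps)$ in $H^1(K)$. The function $\xi(u_\eps^{\rm s}-\widehat u_0^{\rm s})$ obeys the same bound, since $K\cap\supp\xi$ is compact in $G$. So does $u_\eps^{\rm in}-u^{\rm in}$. Adding the three terms gives \eqref{eq:rate3}.
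\end{proof}

\section{Concluding remarks}

The proof separates the two Dirichlet conditions in the problem. The sound-soft condition on the exterior field holds because the edge mode vanishes on the cell faces, so that only the remainder $r$ reaches $\partial\Omega$. The Dirichlet condition on the amplitude holds because the outer faces of the array control the jump from $\psi$ to zero.

The compactness argument has a price. It gives no explicit value for $\eps_0$ and no rate in the bound $o(\eps^{1/2})$. It also does not reproduce the $O(\eps)$ norm-resolvent approximation of the capacitance matrices in \cite[Section~5]{ADFJM}. That result is of independent interest, but the scattering theorem does not require it.

\appendix

\section{The second-order term of the band edge}\label{app:edge}

The statement of \cite[Theorem~2.1]{ADFJM} refers to an expansion of $\omega_{*,\eps}$. For completeness, we derive it from Lemma~\ref{lem:cell}. Let $w^M\in H^1(D)$ have mean zero and satisfy
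\begin{equation}\label{eq:wM}
 \int_D\nabla w^M\cdot\nabla f=c_0\int_Df-\int_Y\nabla V\cdot\nabla Ef\qquad\text{for all }f\in H^1(D).
\end{equation}
The right-hand side vanishes for $f=1$, so $w^M$ exists. It solves $-\Delta w^M=c_0$ in $D$, with Neumann data equal to the exterior normal derivative of $V$. Testing the equation for $\phi$ with $Ef$ and using \eqref{eq:cellconv}, we get
\[
 \eps^{-2}\int_D\nabla\phi\cdot\nabla f=\int_D\nabla w^M\cdot\nabla f+O(\eps^2)\|f\|_{H^1(D)} .
\]
Hence $\phi=1+\eps^2w^M+O(\eps^4)$ in $H^1(D)$. Recall that $\phi=V+h+z$ with $h=E(\phi|_D-1)$ and $\int_Y\nabla V\cdot\nabla z=0$. Taking $f=\phi|_D-1$ in \eqref{eq:wM}, we find
\[
 \int_Y\nabla\phi\cdot\nabla V=|D|c_0-\int_D\nabla w^M\cdot\nabla\phi=|D|c_0-\eps^2\int_D|\nabla w^M|^2+O(\eps^4).
\]
We insert this into \eqref{eq:testV}, solve for $\lambda_*$, and use $c_0=\widehat C^M$ to obtain
\[
 \omega_{*,\eps}=\omega_0-\frac{\vb^2\eps^2}{2\omega_0}
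 \Big(\fint_D|\nabla w^M|^2+\frac{\vb^2\widehat C^M}{v^2|D|}\int_{Y\setminus D}V^2\Big)+O(\eps^4).
\]
This is the formula of \cite[Proposition~3.11]{ADFJM}.

\end{document}
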